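\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ma}{\langle a\rangle}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arcosh}{\operatorname{arcosh}}

\begin{document}

\title{The sharp spectral width of partially open quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantized Anosov map of the 2-torus, damped at each step by a smooth nonvanishing factor. On the scale $(\log h^{-1})^{-1/2}$, the distribution of the decay rates is shown to be dominated by an explicit Gaussian. Both the scale and the variance of this Gaussian are optimal: we prove a central limit theorem for the decay rates of a family of damped cat maps, with variances arbitrarily close to the bound.
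\end{abstract}

\maketitle

\section{Introduction}

When a wave loses part of its energy at each reflection, as it does in a dielectric microcavity, its modes acquire decay rates. Damped quantum maps \cite{kns} are a simple setting in which to ask how these rates are distributed at high frequency. One takes a smooth symplectic diffeomorphism $\ka$ of $\TT^2$, a unitary quantization $U_h$ of $\ka$ in dimension $N=h^{-1}$, and a nowhere vanishing function $a\in C^\infty(\TT^2)$. The damped map is
\[
M_h=\Op(a)\,U_h .
\]
We list its eigenvalues $\lambda_1,\dots,\lambda_N$ by decreasing modulus, with algebraic multiplicities. Throughout the paper $\ka$ is Anosov, $\mu$ is the Lebesgue measure, and
\[
\ma=\exp\int\log|a|\,d\mu,\qquad b=\log(|a|/\ma).
\]

Sj\"ostrand \cite{sjo} proved that most decay rates of the damped wave equation cluster at one value when the flow is ergodic. For Anosov maps, Schenck \cite[Theorem 1.3]{sch} gave a rate: for each $\eps>0$, a proportion $1-o(1)$ of the $|\lambda_j|$ lie within $(\log h^{-1})^{-1/2+\eps}$ of $\ma$. He suggested that this might be optimal, on the basis of numerics and of the Walsh quantization of the baker's map, a discontinuous model whose decay rates can be computed and are asymptotically Gaussian \cite{ns}. The best estimate we know of is due to Gong \cite{gong}, for damped waves on Anosov manifolds. If $w\to0$ and $w^2\log h^{-1}\to\infty$, he bounds the proportion of decay rates at distance at least $w$ from the mean by
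\begin{equation}\label{e:gong}
\cO\big(w^{-2}\exp(-c\,w^2\log h^{-1})\big),\qquad c<(2\Lambda_{\max}\sigma^2)^{-1},
\end{equation}
where $\Lambda_{\max}$ is the maximal expansion rate and $\sigma^2$ the classical variance of the damping. This tends to zero once $w$ exceeds a multiple of $(\log\log h^{-1}/\log h^{-1})^{1/2}$. To our knowledge, no matching lower bound on the width was known for a smooth system.

\medskip

We work at the critical scale. Let
\[
\chi=\lim_{n\to\infty}\frac1n\int\log\|D\ka^n\|\,d\mu,\qquad
\sigma^2=\sum_{n\in\Z}\int b\cdot b\circ\ka^n\,d\mu
\]
be the Lyapunov exponent of $\mu$ and the variance of $b$. We assume $\sigma>0$. (Otherwise $b$ is a smooth coboundary \cite{lmm}, and a conjugation places the whole spectrum within a power of $h$ of the circle of radius $\ma$.) Define
\[
\nu_h=h\sum_{j=1}^N\delta_{\xi_j},\qquad
\xi_j=\frac{\sqrt{\log h^{-1}}}{\sigma\sqrt\chi}\,\log\frac{|\lambda_j|}{\ma},
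\]
and let $\gamma_\theta$ be the centered Gaussian law of variance $\theta$.

\begin{thm}\label{th:upper}
For every Anosov map $\ka$, every quantization and every damping as above:

$(i)$ If $F:\R\to\R$ is convex and grows at most exponentially, then
\[
\limsup_{h\to0}\int F\,d\nu_h\le\int F\,d\gamma_1 .
\]

$(ii)$ For each $\eps>0$ there are $c,C>0$ such that, for small $h$,
\[
\nu_h(|x|\ge R)\le C\,e^{-(1-\eps)R^2/2},\qquad 0\le R\le c\sqrt{\log h^{-1}} .
\]
\end{thm}

In particular, Schenck's theorem holds with any width $w(h)$ such that $w^2\log h^{-1}\to\infty$. Compared with \eqref{e:gong}, the factor $w^{-2}$ has disappeared and $\Lambda_{\max}$ is replaced by $\chi\le\Lambda_{\max}$.

The other results are lower bounds. The first one shows that the scale is right for every cat map and every positive damping. If $a>0$ and $U_h(A)$ is the standard quantization of a hyperbolic matrix $A\in SL(2,\Z)$, then $\Op(a)^{it}U_h(A)$ is another quantization of $A$, for each $t\in\R$. Call $\nu_{h,t}$ the corresponding measure.

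\begin{thm}\label{th:cat}
For every such $A$ and $a$, there are a sequence $h_k\to0$ and a set of $t$ of positive Lebesgue measure for which
\[
\limsup_{k\to\infty}\int x^2\,d\nu_{h_k,t}\ge\frac12,\qquad
\limsup_{k\to\infty}\nu_{h_k,t}\big(|x|\ge\tfrac12\big)\ge\frac1{48}.
\]
\end{thm}

To reach the constant, we determine the limit law in a family of examples. Fix a nonzero trigonometric polynomial
\[
\beta(q)=\sum_{\ell\ \mathrm{odd}}\beta_\ell\,e^{2i\pi\ell q},\qquad \beta_{-\ell}=\beta_\ell\in\R .
\]
For an even integer $m$, take
\begin{equation}\label{e:family}
A=\begin{pmatrix}2m^2&1\\-1&0\end{pmatrix},\qquad
a(q,p)=e^{\beta(mq)-\|\beta\|_\infty},\qquad h_k^{-1}=\Tr A^k,
\end{equation}
with the standard quantization. Set
\[
\theta(\beta)=\frac1{4\|\beta\|_{L^2}^2}\int_0^1\!\!\int_0^1\arcosh^2\big(\cosh\beta(x)\cosh\beta(y)\big)\,dx\,dy .
\]

\begin{thm}\label{th:clt}
Let $\eps>0$ and $m\ge m_0(\beta,\eps)$. Then every weak limit point of $(\nu_{h_k})_{k}$ is a Gaussian $\gamma_\theta$ with $|\theta-\theta(\beta)|<\eps$.
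\end{thm}

\begin{cor}\label{c:sharp}
For every $\theta_0\in[\frac12,1]$ and $\eps>0$, there are a cat map, a smooth positive damping independent of $h$, and a sequence $h\to0$ along which $\nu_h\to\gamma_\theta$ with $|\theta-\theta_0|<\eps$.
\end{cor}

This is the main point of the paper. Taking $\theta_0=1$, we see that the variance in Theorem~\ref{th:upper}~$(i)$ cannot be lowered, and that the exponent in $(ii)$ cannot be increased. The other values of $\theta_0$ show that Theorem~\ref{th:upper} cannot be upgraded to a central limit theorem with variance $1$ valid for all Anosov maps.

The introduction of \cite{sch} also asks for a lower bound on the number of eigenvalues at a fixed distance outside the circle of radius $\ma$. The same examples provide one. In \eqref{e:family} the numbers $\ma<\int a\,d\mu$ do not depend on $m$, while $\chi\ge2\log m$.

\begin{thm}\label{th:large}
In the setting \eqref{e:family}, let $\ma<r<\int a\,d\mu$ and $m\ge m_0(\beta,r)$. Then, for $k$ large,
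\[
\#\{j:|\lambda_j|>r\}\ge h_k^{-1+2\|\beta\|_\infty/\chi}.
\]
\end{thm}

For twisted Laplacians on arithmetic surfaces with strong damping, a lower bound of a related kind was obtained by Anantharaman \cite{ana} from the trace formula.

Our lower bounds concern linear maps and sparse sequences of $h$. We do not know whether $\nu_h$ converges for a generic nonlinear map, nor whether a single system attains $\theta=1$.

The proof of Theorem~\ref{th:upper} combines Sj\"ostrand's averaging with Weyl's inequalities, as used in \cite{sch}. The idea of averaging up to a local Ehrenfest time appears in \cite{ana}. The lower bounds use the short quantum periods of \cite{bdb,fnd}, along which Schubert \cite{schu} showed that the logarithmic rate of quantum ergodicity is sharp. In Theorem~\ref{th:cat} we pass from the unitary map to the damped one by subharmonicity, following Herman \cite{her} and Sutter, Berta and Tomamichel \cite{sbt}. For Theorem~\ref{th:clt}, we show that one period of the damped map is, up to conjugation, close to a positive operator resembling the transfer matrix of a spin chain. We estimate it in the spirit of Araki \cite{ara}.

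Section~\ref{s:setting} contains the setting and some matrix inequalities. Theorem~\ref{th:upper} is proved in Section~\ref{s:anosov}, Theorem~\ref{th:cat} in Section~\ref{s:cat}, and the remaining results in Section~\ref{s:ex}.

\section{Quantum mechanics on the torus}\label{s:setting}

\subsection{Observables}
We use the Weyl quantization on the $N$-dimensional space of \cite[\S2]{sch}; see also \cite{bodb}. Write $\tau=h\Tr$, let $\|\cdot\|$ be the operator norm, and put $\|Z\|_2=\tau(Z^*Z)^{1/2}\le\|Z\|$. For $0\le\delta<\frac12$, the class $S_\delta$ consists of the symbols with $|\partial^\alpha f|\le C_\alpha h^{-\delta|\alpha|}$. Uniformly on bounded subsets of $S_\delta$, one has $\|\Op(f)\|=\cO(1)$, $\Op(f)^*=\Op(\bar f)$, and
\begin{gather}
\Op(f)\Op(g)=\Op(fg)+\cO(h^{1-2\delta}),\qquad \tau(\Op(f))=\int f\,d\mu+\cO(h^\infty),\label{e:calc}\\
f\ge0\ \Longrightarrow\ \Op(f)\ge-\cO(h^{1-2\delta}).\label{e:gard}
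\end{gather}
Hence $M_h^{\pm1}$ is bounded and $\log|\lambda_j|=\cO(1)$. We will compare exponentials through the identity
\begin{equation}\label{e:duh}
\Op(e^f)-e^{\Op(f)}=\int_0^1e^{(1-t)\Op(f)}\big(\Op(fe^{tf})-\Op(f)\Op(e^{tf})\big)\,dt .
\end{equation}

For $v\in\Z^2$, the operators $\hat e_v=\Op(e^{2i\pi v\cdot x})$ are unitary and satisfy
\[
\hat e_v\hat e_w=e^{\pm i\pi\,v\wedge w/N}\hat e_{v+w},
\]
with a sign that depends on conventions and will not matter. As $v$ runs over representatives of $(\Z/N)^2$ they form an orthonormal basis for $\|\cdot\|_2$, and $\tau(\hat e_v)=0$ unless $v\equiv0$. If $N$ is even, $\hat e_{v+Nw}=(-1)^{v\wedge w}\hat e_v$.

\subsection{Dynamics}
By a quantization of $\ka$ we mean unitary matrices $U_h$, defined for infinitely many $N$, such that for each $\delta<\frac12$ there is $c>0$ with
\begin{equation}\label{e:ego}
U_h^{-1}\Op(f)U_h=\Op(f\circ\ka)+\cO(h^c),
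\end{equation}
uniformly on bounded subsets of $S_\delta$. The quantizations of \cite{sch} have this property with $c=1-2\delta$. For $A\in SL(2,\Z)$ and $N$ even, the standard quantization $U=U_h(A)$ of \cite{hb} is characterized up to a phase by $U^{-1}\hat e_vU=\hat e_{A^tv}$.

We need two classical facts about area preserving Anosov maps of $\TT^2$ \cite{bow,pp}. Let $\psi$ be H\"older with mean zero and variance $\sigma_\psi^2$, and let $S_n\psi=\sum_{i=0}^{n-1}\psi\circ\ka^i$. First, $S_n\psi/\sqrt n$ converges in law to $\gamma_{\sigma_\psi^2}$. Second, by the Gibbs property and the analyticity of the pressure, for each $\eps>0$ there are $t_0,C>0$ with
\begin{equation}\label{e:mgf}
\int e^{tS_n\psi}\,d\mu\le C\,e^{n(\sigma_\psi^2+\eps)t^2/2},\qquad |t|\le t_0,\ n\ge1 .
\end{equation}
By Markov's inequality it follows that for each $\eta>0$ there is $c>0$ with
\begin{equation}\label{e:ld}
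\mu\Big(\max_{j\le n}|S_j\psi|>\eta n\Big)=\cO(e^{-cn}).
\end{equation}

\subsection{Matrix inequalities}
We refer to \cite{bha} for the following facts. If an invertible matrix has eigenvalues $\lambda_j$ and singular values $s_j$, then Weyl's inequalities give
\begin{equation}\label{e:weyl}
\sum_jF(\log|\lambda_j|)\le\sum_jF(\log s_j)\qquad\text{for every convex }F .
\end{equation}
The logarithm is operator monotone, so $e^{-\eps}P\le Q\le e^\eps P$ implies $\|\log Q-\log P\|\le\eps$ for positive $P,Q$.

\begin{lem}\label{l:pert}
Let $Q>0$ and $\|E\|\le\frac12$, and let $z_j$ be the eigenvalues of $Q(1+E)$.

$(i)$ For all $s\in\R$, $\big|h\sum_j(\log|z_j|-s)_+-\tau((\log Q-s)_+)\big|\le2\log2$.

$(ii)$ No $z_j$ lies in $(-\infty,0]$, and for the principal branch
\[
\|\log(Q(1+E))-\log Q\|\le C(1+\|\log Q\|)\|E\| .
\]
\end{lem}

\begin{proof}
For $t\ge0$ put $F_t=Q(t+Q)^{-1}$. Then $\|F_t\|\le1$ and
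\[
t+Q(1+E)=(t+Q)(1+F_tE),
\]
which is invertible. Taking determinants at $t=e^s$ gives
\[
h\sum_j\log(1+|z_j|/t)\ge\tau(\log(1+Q/t))-\log2 .
\]
Since $(\log x)_+\le\log(1+x)\le(\log x)_++\log2$, this is the lower bound in $(i)$. The upper bound follows from \eqref{e:weyl}, because the singular values of $Q(1+E)$ are at most $\frac32$ times those of $Q$.

The difference in $(ii)$ equals $\int_0^\infty F_tE(1+F_tE)^{-1}(t+Q)^{-1}dt$. With $l=\|\log Q\|$, the integrand is bounded by $2\|E\|\min(1,e^l/t)/(t+e^{-l})$, and $(ii)$ follows.
\end{proof}

\begin{lem}\label{l:log}
Let $Y$ be self-adjoint, $K$ invertible and $P=KK^*$. Then
\begin{gather*}
\|\log(Ke^YK^*)-\log P-Y\|_2\le\sqrt2\,\|KYK^{-1}-Y\|,\\
\|[\log P,Y]\|_2\le\|PYP^{-1}-Y\| .
\end{gather*}
\end{lem}

\begin{proof}
Put $P_s=Ke^{sY}K^*$ and $\tilde Y=KYK^{-1}$, so that $\dot P_s=\tilde YP_s=P_s\tilde Y^*$. In an eigenbasis of $P_s$, with eigenvalues $p_i$,
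\[
\Big(\frac d{ds}\log P_s\Big)_{ij}=(\dot P_s)_{ij}\,\frac{\log p_i-\log p_j}{p_i-p_j}.
\]
The divided difference lies between $1/p_i$ and $1/p_j$, so this entry is a convex combination of $\tilde Y_{ij}$ and $(\tilde Y^*)_{ij}$. Hence $\|\frac d{ds}\log P_s-Y\|_2^2\le2\|\tilde Y-Y\|_2^2$, and we integrate over $s\in[0,1]$.

For the second bound, work in an eigenbasis of $P$ and use $2|x|\le|e^x-e^{-x}|$. This gives $2\|[\log P,Y]\|_2\le\|PYP^{-1}-P^{-1}YP\|_2$, and $P^{-1}YP-Y$ is the adjoint of $PYP^{-1}-Y$.
\end{proof}

\section{The Anosov case}\label{s:anosov}

In this section we normalize $\ma=1$ and write $\ell=\log h^{-1}$. We fix a small $\eps>0$ and set
\[
n=2\Big\lfloor\frac{(1-\eps)\ell}{2\chi}\Big\rfloor,\qquad\delta=\frac12-\frac\eps8 .
\]
The letter $c$ stands for positive constants which may change from line to line.

\subsection{Averaging the damping}
We first check that most orbits respect the time scale set by $\chi$.

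\begin{lem}\label{l:orbit}
For $x$ outside a set of measure $\cO(h^c)$, all $y$ with $\dist(x,y)\le h^\delta$, and all $|j|\le n/2$, we have $\dist(\ka^jx,\ka^jy)=\cO(h^{\eps/8})$.
\end{lem}

\begin{proof}
Let $\eps'=\eps\chi/6$. Choose $p$ such that the Lipschitz function $\psi=\log\|D\ka^p\|$ has mean at most $p(\chi+\eps')$. Choose $r_0>0$ such that
\[
\dist(x,y)\le r_0\ \Longrightarrow\ \dist(\ka^px,\ka^py)\le e^{\psi(x)+p\eps'}\dist(x,y).
\]
By \eqref{e:ld} for $\ka^p$, outside a set of measure $\cO(h^c)$ we have
\[
\sum_{i<l}\psi(\ka^{ip}x)\le lp(\chi+\eps')+\eps'n/2\qquad\text{for all }l\le n/(2p).
\]
For such $x$, induction on $l$ gives
\[
\dist(\ka^{lp}x,\ka^{lp}y)\le e^{(\chi+3\eps')n/2}h^\delta\le h^{\eps/8}<r_0 .
\]
Intermediate times cost a constant factor. Negative times are treated in the same way, since $\ka^{-1}$ also has exponent $\chi$.
\end{proof}

\begin{prop}\label{p:master}
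Uniformly for $|s|\le1$, and for both signs,
\[
h\sum_j(\pm\log|\lambda_j|-s)_+\le\int\Big(\pm\frac{S_nb}n-s\Big)_+d\mu+\cO(h^c).
\]
\end{prop}

\begin{proof}
For $j<0$ put $S_jb=-\sum_{i=j}^{-1}b\circ\ka^i$, and define
\[
g_n=\frac1n\sum_{j=-n/2}^{n/2-1}S_jb,\qquad
b_n=b+g_n\circ\ka-g_n=\frac1n\sum_{j=-n/2}^{n/2-1}b\circ\ka^j .
\]
Then $|g_n|=\cO(\ell)$, and $b_n$ has the same law as $S_nb/n$. Let $\tilde g$ be the convolution of $g_n$ with a mollifier supported in the ball of radius $h^\delta$. Let $\Theta$ be smooth, with $|\Theta|\le2$ and $\Theta(x)=x$ for $|x|\le1$. For a small $\eta>0$, to be fixed below, set
\[
g=\eta\ell\,\Theta\big(\tilde g/(\eta\ell)\big),\qquad f=b+g\circ\ka-g .
\]
The symbols $g/\ell$ and $f/\ell$ are bounded in $S_\delta$, with $|g|\le2\eta\ell$ and $|f|\le5\eta\ell$. By Lemma~\ref{l:orbit} and \eqref{e:ld}, outside a set of measure $\cO(h^c)$ we have $\tilde g=g_n+\cO(\ell h^{\eps/8})$ and $|g_n|\le\eta\ell/2$, hence $g=\tilde g$. Since $\ka$ preserves $\mu$,
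\begin{equation}\label{e:L1}
\|f-b_n\|_{L^1}=\cO(h^c).
\end{equation}

Fix $\delta'\in(\delta,\frac12)$. If $F$ is one of $\pm g$, $\pm g\circ\ka$, $2f$, then $h^{10\eta}e^{tF}$ is bounded in $S_{\delta'}$ for $0\le t\le1$, and $\|\Op(F)\|\le10\eta\ell+o(1)$ by \eqref{e:gard}. Consider
\[
\tilde M=e^{\Op(g\circ\ka)}M_h\,e^{-\Op(g\circ\ka)} .
\]
From \eqref{e:calc}, \eqref{e:duh} and \eqref{e:ego} we obtain successively
\[
\tilde M=\Op(ae^{g\circ\ka-g})U_h+\cO(h^{c_0-K\eta}),\qquad
\tilde M\tilde M^*=e^{2\Op(f)}+\cO(h^{c_0-K\eta}).
\]
Here $K$ is an absolute constant, and $c_0>0$ depends only on $\delta'$ and on the quantization. We also have $e^{2\Op(f)}\ge h^{11\eta}$. Fix $\eta$ with $(K+11)\eta<c_0$ and $\eta<\delta'-\delta$. By the min-max principle, the logarithms of the singular values of $\tilde M$ are within $\cO(h^c)$ of the eigenvalues of $\Op(f)$. As $\tilde M$ is conjugate to $M_h$, \eqref{e:weyl} yields
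\[
h\sum_j(\pm\log|\lambda_j|-s)_+\le\tau\big((\pm\Op(f)-s)_+\big)+\cO(h^c).
\]

Finally let $\phi(x)=\frac12(x+\sqrt{x^2+h^{2\eta}})$, so that $x_+\le\phi(x)\le x_++h^\eta$. The symbol $\phi(\pm f-s)/\ell$ is bounded in $S_{\delta'}$. By \eqref{e:gard}, the operator $\Op(\phi(\pm f-s))+Ch^c$ is nonnegative and larger than $\pm\Op(f)-s$. Its trace therefore bounds that of $(\pm\Op(f)-s)_+$. We conclude with \eqref{e:calc} and \eqref{e:L1}.
\end{proof}

\subsection{Width of the spectral distribution}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $w=\sigma\sqrt{\chi/\ell}$ and $Z=S_nb/(nw)$. For $|s|\le1/w$, Proposition~\ref{p:master} reads
\begin{equation}\label{e:hinge}
\int(\pm x-s)_+\,d\nu_h\le\int(\pm Z-s)_+\,d\mu+\cO(h^c).
\end{equation}
The law of $Z$ tends to $\gamma_{1/(1-\eps)}$. By \eqref{e:mgf}, $\int e^{tZ}d\mu\le Ce^{vt^2/2}$ for $|t|\le c\sqrt\ell$, with $v=(1+\eps)/(1-\eps)$.

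For $3\le R\le c\sqrt\ell$, take $s=R-1$ and $t=s/v\ge1$. Since $y_+\le e^{ty}$, we get
\[
\nu_h(\pm x\ge R)\le Ce^{-(R-1)^2/(2v)}+\cO(h^c).
\]
The last term is $\cO(e^{-R^2/2})$ when $R/\sqrt\ell$ is small enough. As $\eps$ is arbitrary, $(ii)$ follows.

The measure $\nu_h$ is supported in $|x|\le C\sqrt\ell$, so $(ii)$ shows that $\int e^{t|x|}d\nu_h$ is bounded for each $t$. It is thus enough to prove $(i)$ for a weak limit $\nu$. Letting $h\to0$ and then $\eps\to0$ in \eqref{e:hinge} gives $\int(\pm x-s)_+d\nu\le\int(\pm x-s)_+d\gamma_1$ for all $s$. Letting $s\to-\infty$ shows that $\nu$ has mean zero. Every convex function is an affine function plus a positive superposition of the functions $(\pm x-s)_+$, so $(i)$ holds.
\end{proof}

\section{Cat maps with short periods}\label{s:cat}

The next lemma bounds the spread of the decay rates from below by a quantum variance. Its proof transposes the argument of \cite{sbt} from norms to spectral radii. Let $\omega(t)=\frac\pi2(1+\cosh\pi t)^{-1}$, a probability density on $\R$.

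\begin{lem}\label{l:herman}
Let $H$ be self-adjoint, let $U$ be unitary with $U^P$ scalar, and put $\bar H=\frac1P\sum_{j=0}^{P-1}U^jHU^{-j}$. If $\lambda_j(z)$ are the eigenvalues of $e^{zH}U$, then
\[
\Tr\bar H^2\le\int\sum_j\log^2|\lambda_j(1+it)|\,\omega(t)\,dt .
\]
\end{lem}

\begin{proof}
Order the $\lambda_j(z)$ by decreasing modulus. The function $\Phi_l(z)=\sum_{j\le l}\log|\lambda_j(z)|$ is the logarithm of the spectral radius of $\bigwedge^l(e^{zH}U)$, so it is subharmonic \cite{ves}. It is continuous, and $|\Phi_l(z)|\le l\|H\|\,|\Re z|$. The Poisson formula for the strip $0\le\Re z\le1$ gives, for $0<x<1$,
\[
\Phi_l(x)\le\int\frac{\sin\pi x}{2(\cosh\pi t+\cos\pi x)}\,\Phi_l(1+it)\,dt .
\]
Since $(e^{xH}U)^PU^{-P}=1+xP\bar H+\cO(x^2)$, the ratio $\Phi_l(x)/x$ tends to the sum of the $l$ largest eigenvalues of $\bar H$ as $x\to0$. That sum is therefore at most $\int\Phi_l(1+it)\,\omega(t)\,dt$, with equality for $l=N$. In other words, the spectrum of $\bar H$ is majorized by the vector $\big(\int\log|\lambda_j(1+it)|\,\omega(t)\,dt\big)_j$. The convexity of $x^2$, used twice, completes the proof.
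\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cat}]
Define $u_0=0$, $u_1=1$ and $u_{k+1}=(\Tr A)u_k-u_{k-1}$. Then $A^k-A^{-k}=u_k(A-A^{-1})$ and $|u_k|\asymp e^{k\chi}$. The sequence $(u_k)$ is periodic modulo $4$, so $4\mid u_k$ for infinitely many $k$. For these $k$ take $N=h_k^{-1}=|u_k|/2$. Then $N$ is even and $A^{2k}\equiv1$ modulo $2N$. So $U^{2k}$ commutes with every $\hat e_v$ and is scalar.

Let $H=\log\Op(a/\ma)$. By \eqref{e:duh}, $H=\Op(b)+\cO(h)$. We compute $\tau(\bar H^2)$ for $P=2k$, as in \cite{schu}. The quadratic form $\mathcal Q(v)=v\wedge A^tv$ has integer coefficients, is invariant under $A^t$, and has no nonzero integer root. If $|v|,|w|\le N^{1/4}$ and $|j|\le k$, invariance gives $\mathcal Q(v+(A^t)^jw)=\cO(N^{3/2})$. Thus $v+(A^t)^jw$ can belong to $N\Z^2$ only if it vanishes. Expanding $b$ in its rapidly convergent Fourier series, we find
\[
\tau(HU^{-j}HU^j)=\int b\cdot b\circ A^j\,d\mu+\cO(h),\qquad|j|\le k .
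\]
Summing over $-k<j\le k$ gives $2k\,\tau(\bar H^2)\to\sigma^2$. Set $V_k(t)=\int x^2d\nu_{h_k,t}$. Since $\log N\sim k\chi$, Lemma~\ref{l:herman} yields
\[
\liminf_k\int V_k(t)\,\omega(t)\,dt\ge\tfrac12 .
\]

For $f\in S_\delta$ we have $\|[e^{itH},\Op(f)]\|=\cO(|t|h^{1-2\delta})$. So $e^{it(h)H}U$ satisfies \eqref{e:ego} for any choice of $|t(h)|\le\log h^{-1}$, and Theorem~\ref{th:upper} shows that $V_k$ is uniformly bounded on $|t|\le\log h^{-1}$. Also $V_k(t)=\cO(\log h^{-1})$ for all $t$. Hence $V_k(t)\le C(1+|t|)$, and Fatou's lemma gives $\int\limsup_kV_k\cdot\omega\,dt\ge\frac12$. This proves the first claim. The second follows from
\[
\int x^2d\nu\le\tfrac14+\Big(\nu\big(|x|\ge\tfrac12\big)\int x^4d\nu\Big)^{1/2}
\]
and from Theorem~\ref{th:upper}, which bounds the fourth moment by $3+o(1)$.
\end{proof}

\section{Gaussian examples}\label{s:ex}

We now place ourselves in the setting \eqref{e:family}, with $m$ large and $k\ge2$. \emph{Constants depend on $\beta$, but not on $m$ or $k$.} Put $T=2m^2=2\cosh\chi$. Then $e^{-\chi}\le m^{-2}$, and $N=2\cosh k\chi$ is even. The correlations of $b=\beta(mq)$ vanish at all nonzero times, so $\sigma=\|\beta\|_{L^2}$.

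\subsection{A ring of almost commuting operators}
Let $v_i=(A^t)^{-i}(1,0)$. Then $(v_0,v_1)$ is a basis of $\Z^2$, and
\[
v_{i+1}+v_{i-1}=Tv_i,\qquad v_{i+2k}=-v_i+Nv_{i+k},\qquad v_i\wedge v_j=\pm u_{j-i},
\]
where $u_r=\sinh r\chi/\sinh\chi$. Writing $\beta(W)=\sum\beta_\ell W^\ell$, we define
\[
W_i=\hat e_{mv_i}=U^iW_0U^{-i},\qquad B_i=e^{\beta(W_i)/2}>0 .
\]
Thus $M_h=\ma B_0^2U$. As $m$ is even, $W_{2k}=W_0^{-1}$, and as $\beta$ is even, $U^{2k}$ commutes with $B_0$. It therefore commutes with $M_h$, and the eigenvalues of
\begin{equation}\label{e:period}
\cM=\ma^{-2k}M_h^{2k}U^{-2k}=B_0^2B_1^2\cdots B_{2k-1}^2
\end{equation}
have moduli $(|\lambda_j|/\ma)^{2k}$.

Modulo $N$ we have $u_{r+2k}\equiv-u_r$ and $u_{k+r}\equiv u_{k-r}$. For $0\le r\le k$ we have $0\le u_r/N\le m^{-2}e^{-(k-r)\chi}$. Consequently
\begin{equation}\label{e:phase}
W_j\,\hat e_{pv_i}=\zeta\,\hat e_{pv_i}W_j,\qquad|\zeta-1|\le2\pi\frac{|p|}m\,d_{ij},\qquad d_{ij}=e^{-\chi\dist(i-j,\,k+2k\Z)} .
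\end{equation}
On the other hand,
\begin{equation}\label{e:half}
\frac{m^2u_k}N=\frac{m^2\tanh k\chi}{\sqrt{T^2-4}}\longrightarrow\frac12\qquad\text{as }m\to\infty,\text{ uniformly in }k .
\end{equation}
So $W_j$ and $W_{j+k}$ almost anticommute, and all other pairs almost commute.

We call the class of an index $i\in\{0,\dots,2k-1\}$ in $\Z/k$ its \emph{site}. Each site carries two indices, $j$ and $j+k$ with $0\le j<k$. If $d(i,j)$ is the distance between sites in $\Z/k$, then
\begin{equation}\label{e:sums}
d_{ij}\le m^{-2d(i,j)},\qquad\sum_{0\le i<j<k}d_{ij}=\sum_{r=1}^{k-1}(k-r)e^{-(k-r)\chi}=\cO(m^{-2}).
\end{equation}
To each site $j$ we attach the set of unitaries
\[
\cV_j=\{\hat e_{pv_j},\ \hat e_{pv_{j+k}}:1\le p\le T\}.
\]
For a set $I$ of sites, put $\eps_j(I)=\min(1,m^{1-2d(j,I)})$.

A \emph{word} is an ordered product of factors $B_i^{\pm1}$, $0\le i<2k$, in which each index occurs at most four times. Inverses and adjoints of words are words. Exchanging two adjacent factors with indices $i,j$ is said to \emph{cost} $d_{ij}$.

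\begin{lem}\label{l:word}
For $m$ large, every word $G$ has the following properties.

$(i)$ $\|GW_i^{\pm1}G^{-1}\|\le C$ for all $i$.

$(ii)$ If $G$ only involves sites in $I$, and $V\in\cV_j$, then
\[
e^{-C\eps_j(I)}GG^*\le VGG^*V^{-1}\le e^{C\eps_j(I)}GG^* .
\]

$(iii)$ If $G'$ is obtained from $G$ by exchanges of total cost $\eps\le1$, then $G'=G(1+\cO(\eps))$.
\end{lem}

\begin{proof}
Let $\rho_i(G)=\max_\pm\log\|GW_i^{\pm1}G^{-1}\|$ and $\Lambda(\rho)=\sum_\ell|\ell\beta_\ell|e^{|\ell|\rho}$. If $W_jV=\zeta VW_j$ with $|\zeta|=1$, then
\[
B_j^{\pm1}VB_j^{\mp1}=V\exp\big(\pm\tfrac12(\beta(\zeta W_j)-\beta(W_j))\big).
\]
Conjugating by $G$ gives
\begin{equation}\label{e:step}
(GB_j^{\pm1})V(GB_j^{\pm1})^{-1}=GVG^{-1}e^R,\qquad\|R\|\le|\zeta-1|\,\Lambda(\rho_j(G)).
\end{equation}

$(i)$ By \eqref{e:phase} and \eqref{e:step}, appending a factor of index $j$ increases $\rho_i$ by at most $2\pi d_{ij}\Lambda(\rho_j)$. Define $g_0=0$ and $g_{r+1}=g_r+2\pi\Lambda(g_r+1)$. We build $G$ from left to right, and claim that at each stage $\rho_i\le g_r+1$ for all $i$, where $r\le8$ is the number of factors used so far at the site of $i$. If this has held at all earlier stages, the factors at the site of $i$ have contributed at most $g_r$ to $\rho_i$. By \eqref{e:sums} the others have contributed at most $C\Lambda(g_8+1)m^{-2}$, which is less than $1$ for $m$ large. This proves the claim.

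$(ii)$ Iterating \eqref{e:step} along the word $G^{-1}$ gives $G^{-1}VG=V\prod_\alpha e^{R_\alpha}$. The factors at the site $j$, if any, contribute $\cO(1)$ to $\sum\|R_\alpha\|$. By \eqref{e:phase} and \eqref{e:sums}, the others contribute $\cO(m^{1-2\max(1,d(j,I))})$. So $\Sigma=G^{-1}VGV^{-1}$ satisfies $\|\Sigma^{\pm1}\|\le e^{C\eps_j(I)}$. It remains to note that $VGG^*V^{-1}=G\Sigma\Sigma^*G^*$.

$(iii)$ It suffices to treat one exchange, say $G=G_1B_i^sB_j^{s'}G_2$ and $G'=G_1B_j^{s'}B_i^sG_2$ with $s,s'=\pm1$. In terms of the words $H=G_2^{-1}$ and $H'=HB_j^{-s'}$,
\[
G^{-1}G'=\exp\big(-\tfrac s2H'\beta(W_i)H'^{-1}\big)\exp\big(\tfrac s2H\beta(W_i)H^{-1}\big).
\]
By $(i)$ and \eqref{e:step}, the operators $H'W_i^{\pm1}H'^{-1}$ and $HW_i^{\pm1}H^{-1}$ are bounded and differ by $\cO(d_{ij})$. Hence $G^{-1}G'=1+\cO(d_{ij})$.
\end{proof}

For a set $I$ of sites, let $K_I$ be the product, in increasing order of the indices, of the $B_i$ whose site is in $I$. Define
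\[
Q_I=K_IK_I^*,\qquad L_I=\log Q_I .
\]
We write $Q,L$ when $I=\Z/k$, and $Q_j,L_j$ when $I=\{j\}$. We have $\|L_I\|\le C|I|$. Also $\tau(L_I)=0$, since $\log\det B_i=\frac12\Tr\beta(W_i)=0$.

\begin{prop}\label{p:pos}
The matrix $\cM$ is conjugate to $Q(1+E)$, with $\|E\|=\cO(m^{-2})$.
\end{prop}

\begin{proof}
Let $X=B_0\cdots B_{k-1}$ and $Y=B_k\cdots B_{2k-1}$, so that $Q=XYY^*X^*$. In the word $(X^*)^{-1}\cM X^*$, rearrange $B_0^2\cdots B_{k-1}^2$ into $X^*X$, and $B_k^2\cdots B_{2k-1}^2$ into $YY^*$, exchanging each pair of factors at most once. The result equals $Q$, and the cost is $\cO(m^{-2})$ by \eqref{e:sums}. Lemma~\ref{l:word}~$(iii)$ applies.
\end{proof}

Together with Lemma~\ref{l:pert}~$(i)$, this reduces the problem to the spectrum of the self-adjoint matrix $L$.

\subsection{Decoupling}
We now show that $L$ behaves like a sum of weakly dependent contributions from the sites. First, Lemma~\ref{l:word}~$(ii)$ and operator monotonicity give
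\begin{equation}\label{e:comm}
\|[V,L_I]\|\le C\eps_j(I),\qquad V\in\cV_j .
\end{equation}

\begin{lem}\label{l:dec}
Let $I,J$ be disjoint sets of sites, and suppose that $\eps=\sum_{i\in I,\,j\in J}m^{-2d(i,j)}$ is below a small constant. Then
\begin{gather}
e^{-C\eps}K_JQ_IK_J^*\le Q_{I\cup J}\le e^{C\eps}K_JQ_IK_J^*,\label{e:sand}\\
\|L_{I\cup J}-L_I-L_J\|_2+\|[L_I,L_J]\|_2\le C|I|\,\eps .\label{e:add}
\end{gather}
For $I=\{j\}$ this applies to every $J\not\ni j$, with $\eps=\cO(m^{-2})$.
\end{lem}

\begin{proof}
Moving factors at sites of $I$ past factors at sites of $J$ costs $\cO(\eps)$. So Lemma~\ref{l:word}~$(iii)$ gives $K_{I\cup J}=K_JK_I(1+\cO(\eps))$, whence \eqref{e:sand}. In the same way, $GQ_IG^{-1}=Q_I(1+\cO(\eps))$ for $G=K_J$ and for $G=Q_J$. Taking logarithms with Lemma~\ref{l:pert}~$(ii)$, we get $\|GL_IG^{-1}-L_I\|\le C|I|\eps$. Now \eqref{e:add} follows from \eqref{e:sand} and from Lemma~\ref{l:log} with $K=K_J$ and $Y=L_I$.
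\end{proof}

Independence will come from the following inequalities of Efron--Stein type. For a matrix $Z$ and a set $S$ of sites, put
\[
\Delta_S(Z)^2=\sum_{j\in S}\max_{V\in\cV_j}\|[V,Z]\|_2^2,\qquad\Delta=\Delta_{\Z/k} .
\]

\begin{lem}\label{l:poin}
For all $Z,Z'$ and $S$, we have $\|Z-\tau(Z)\|_2\le2\Delta(Z)$ and
\[
|\tau(ZZ')-\tau(Z)\tau(Z')|\le2\Delta_{S^c}(Z)\|Z'\|_2+2\|Z\|_2\Delta_S(Z').
\]
\end{lem}

\begin{proof}
Let $v\not\equiv0$ modulo $N$, and let $y_i\in(-\frac12,\frac12]$ represent $v_i\wedge v/N$ modulo $1$. The $y_i$ are not all zero, $|y_{i+2k}|=|y_i|$, and $y_{i+1}+y_{i-1}-Ty_i\in\Z$. If all $|y_i|$ were less than $1/(T+2)$, these integers would vanish, and at a maximum of $|y_i|$ we would get $T\le2$. So $|y_i|\ge1/(T+2)$ for some $0\le i<2k$, and then
\[
\frac1T\sum_{p=1}^T|e^{2i\pi py_i}-1|^2\ge2-\frac1{T|y_i|}\ge\frac12 .
\]
Let $j(v)$ be the site of such an index, chosen so that $j(-v)=j(v)$. Expand $Z=\sum Z_v\hat e_v$. Since
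\[
\|[\hat e_{pv_i},Z]\|_2^2=\sum_v|e^{2i\pi p\,v_i\wedge v/N}-1|^2|Z_v|^2,
\]
averaging over $p$ and summing over the two indices of each site gives
\[
\sum_{v\not\equiv0,\ j(v)\in S}|Z_v|^2\le4\Delta_S(Z)^2 .
\]
With $S=\Z/k$ this is the first claim. The left side of the second is at most $\sum_{v\not\equiv0}|Z_v||Z'_{-v}|$. Split this sum according to whether $j(v)\in S$, and apply the Cauchy--Schwarz inequality.
\end{proof}

By \eqref{e:comm}, $\Delta(L_I)^2\le C|I|$ and $\Delta(L_I^2)^2\le C|I|\,\|L_I\|_2^2$. Applying Lemma~\ref{l:poin} to $L_I$ and then to $L_I^2$, we obtain
\begin{equation}\label{e:mom}
\tau(L_I^2)\le C|I|,\qquad\tau(L_I^4)\le C|I|^2 .
\end{equation}

It remains to describe a single site. Let $\sigma_1,\sigma_3$ be the Pauli matrices. Consider the anticommuting unitaries $w=e^{2i\pi x}\sigma_3$ and $w'=e^{2i\pi y}\sigma_1$, as functions of $(x,y)\in[0,1]^2$, with the trace $\tau_\infty=\frac12\iint\Tr$.

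\begin{lem}\label{l:site}
For $j\notin J$ let $\varphi(Z)=\tau(K_JZK_J^*)/\tau(Q_J)$. As $m\to\infty$, uniformly in $k$, $j$ and $J$ (which may be empty),
\[
\varphi(L_j^2)\to4\sigma^2\theta(\beta),\qquad\varphi(Q_j)\to\Big(\int_0^1e^\beta\Big)^2 .
\]
\end{lem}

\begin{proof}
Lemma~\ref{l:word}~$(ii)$, applied to $G=K_J^*$, shows that
\[
|\varphi(V^{-1}ZV)-\varphi(Z)|\le C\|Z\|/m,\qquad V\in\cV_j .
\]
Let $Z=W_j^\ell W_{j+k}^{\ell'}$ with fixed $(\ell,\ell')\neq(0,0)$. If $\ell\ne0$, take $V=\hat e_{pv_{j+k}}$ with $p=\lfloor m/|\ell|\rfloor$; otherwise exchange the roles of the two indices. By \eqref{e:half}, $V^{-1}ZV=\zeta Z$ with $\zeta\to-1$. Hence $\varphi(Z)\to0=\tau_\infty(w^\ell w'^{\ell'})$.

The commutation phase of $W_j$ and $W_{j+k}$ also tends to $-1$. So for each noncommutative Laurent polynomial $P$ we have $\varphi(P(W_j,W_{j+k}))\to\tau_\infty(P(w,w'))$. Since $\varphi$ is a state, uniform polynomial approximation of $\exp$ and $\log$ extends this to $Q_j=B_jB_{j+k}^2B_j$ and to $L_j^2$.

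Only odd powers occur in $\beta$, so the counterpart of $Q_j$ is
\[
e^{\beta(x)\sigma_3/2}\,e^{\beta(y)\sigma_1}\,e^{\beta(x)\sigma_3/2}.
\]
This matrix has determinant $1$ and trace $2\cosh\beta(x)\cosh\beta(y)$. The eigenvalues of its logarithm are thus $\pm\arcosh(\cosh\beta(x)\cosh\beta(y))$. Both limits follow, using $\int\cosh\beta=\int e^\beta$, which holds because $\beta(x+\frac12)=-\beta(x)$.
\end{proof}

\subsection{The central limit theorem}

\begin{prop}\label{p:var}
As $m\to\infty$, $\tau(L^2)/k\to4\sigma^2\theta(\beta)$ uniformly in $k$.
\end{prop}

\begin{proof}
Let $R=L-\sum_iL_i$, so that $\tau(R)=0$. For $V\in\cV_j$ and $J=\{j\}^c$,
\[
[V,R]=[V,L-L_j-L_J]+[V,L_J]-\sum_{i\ne j}[V,L_i].
\]
By \eqref{e:add} and \eqref{e:comm}, $\|[V,R]\|_2=\cO(1/m)$. Lemma~\ref{l:poin} gives $\|R\|_2=\cO(\sqrt k/m)$.

For sites $i\ne j$, apply the covariance bound of Lemma~\ref{l:poin} with $S=\{l:d(l,i)<d(l,j)\}$. Both $d(i,S^c)$ and $d(j,S)$ are at least $\max(1,d(i,j)/2)$. So \eqref{e:comm} gives
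\[
|\tau(L_iL_j)|\le Cm^{1-\max(2,\,d(i,j))},
\]
and the sum over $j\ne i$ is $\cO(1/m)$. Therefore $\tau(L^2)=\sum_j\tau(L_j^2)+\cO(k/m)$. We conclude by Lemma~\ref{l:site} with $J=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
We fix $m$ large, let $k\to\infty$, and use Bernstein's method of blocks. Let $n=\lfloor k^{1/4}\rfloor$ and $g=\lfloor k^{1/8}\rfloor$. Choose arcs $I_1,\dots,I_n$ of $\Z/k$, each with at most $k/n$ sites, at mutual distance at least $g$, and covering all but $\cO(ng)$ sites. Put $J_\alpha=I_1\cup\dots\cup I_\alpha$. Removing the other sites one at a time with \eqref{e:add}, we get
\[
\|L-L_{J_n}\|_2=\cO(ng)=o(\sqrt k).
\]

For self-adjoint $X,Y$, Duhamel's formula gives
\begin{gather*}
\|e^{iX}-e^{iY}\|_2\le\|X-Y\|_2,\qquad\|[V,e^{iX}]\|\le\|[V,X]\|,\\
\|e^{i(X+Y)}-e^{iX}e^{iY}\|_2\le\|[X,Y]\|_2 .
\end{gather*}
Fix $u\in\R$ and let $Z_I=\exp(iuL_I/\sqrt k)$. Lemma~\ref{l:dec} applies to $I_\alpha$ and $J_{\alpha-1}$ with $\eps\le k^2m^{-2g}=\cO(k^{-\infty})$. It follows that
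\[
\|Z_{J_\alpha}-Z_{I_\alpha}Z_{J_{\alpha-1}}\|_2=\cO(k^{-\infty}).
\]
Let $S$ be the set of sites at distance less than $g/2$ from $I_\alpha$. By \eqref{e:comm}, both $\Delta_{S^c}(Z_{I_\alpha})$ and $\Delta_S(Z_{J_{\alpha-1}})$ are $\cO(k^{-\infty})$. Lemma~\ref{l:poin} then gives $\tau(Z_{J_\alpha})=\tau(Z_{I_\alpha})\tau(Z_{J_{\alpha-1}})+\cO(k^{-\infty})$. By induction,
\[
\tau\big(e^{iuL/\sqrt k}\big)=\prod_{\alpha=1}^n\tau(Z_{I_\alpha})+o(1).
\]
The product is the characteristic function of a sum of independent centered random variables. By \eqref{e:mom}, the sum of their variances is bounded and the sum of their fourth moments is $\cO(1/n)$. By Lyapunov's theorem, every limit point of the spectral distribution of $L/\sqrt k$ is a centered Gaussian. Its variance is the corresponding limit of $\tau(L^2)/k$, because $\tau(L^4)\le Ck^2$.

We return to $M_h$. Let $z_j$ be the eigenvalues of $\cM$. By Proposition~\ref{p:pos} and Lemma~\ref{l:pert}~$(i)$, the integrals of $(x-s)_+$ against the distribution of $\log|z_j|/\sqrt k$ and against that of $L/\sqrt k$ differ by $\cO(k^{-1/2})$, uniformly in $s$. Any $F\in C_c^\infty(\R)$ can be written $F(x)=\int F''(s)(x-s)_+ds$, so the two distributions have the same limit points. Finally, \eqref{e:period} and $\log N\sim k\chi$ give
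\[
\xi_j=(1+o(1))\,\frac{\log|z_j|}{2\sigma\sqrt k}.
\]
The theorem now follows from Proposition~\ref{p:var}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sharp}]
The quantity $t^{-1}\arcosh(\cosh tx\cosh ty)$ is at most $|x|+|y|$. It tends to $\sqrt{x^2+y^2}$ as $t\to0^+$, and to $|x|+|y|$ as $t\to\infty$. So the continuous function $t\mapsto\theta(t\beta)$ satisfies
\[
\lim_{t\to0^+}\theta(t\beta)=\frac12,\qquad\lim_{t\to\infty}\theta(t\beta)=\frac12\Big(1+\frac{\|\beta\|_{L^1}^2}{\|\beta\|_{L^2}^2}\Big).
\]
The partial Fourier sums of $\operatorname{sgn}\cos2\pi q$ are admissible choices of $\beta$, and they make the second limit as close to $1$ as we wish. Hence $\theta(\beta)$ takes every value in $(\frac12,1)$. Apply Theorem~\ref{th:clt} and extract a convergent subsequence, which exists by Theorem~\ref{th:upper}.
\end{proof}

\subsection{The number of large eigenvalues}

\begin{proof}[Proof of Theorem~\ref{th:large}]
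Choose $\rho$ with $r/\ma<\rho<\int a\,d\mu/\ma=\int e^\beta$. By \eqref{e:sand} and Lemma~\ref{l:site}, for $m$ large and all $j\notin J$,
\[
\tau(Q_{J\cup\{j\}})\ge\rho^2\,\tau(Q_J).
\]
Adding the sites one by one gives $\tau(Q)\ge\rho^{2k}$. By Proposition~\ref{p:pos},
\[
\sum_j(|\lambda_j|/\ma)^{2k}\ge|\Tr\cM|=|\Tr Q(1+E)|\ge\tfrac12N\rho^{2k}.
\]
The eigenvalues with $|\lambda_j|\le r$ contribute at most $N(r/\ma)^{2k}$ to the sum. For $k$ large, the others therefore contribute at least $N$. Each term is at most $e^{2k\|\beta\|_\infty}\le N^{2\|\beta\|_\infty/\chi}$, and the theorem follows.
\end{proof}

\end{document}
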